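\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem*{mainthm}{Theorem \ref{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Z}{\mathbb{Z}}

\title[SUBGROUP GROWTH OF BIANCHI GROUPS]{SUBGROUP GROWTH OF THE PICARD GROUP AND OF CERTAIN OTHER BIANCHI GROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Picard group $\PSL(2,\Z[i])$ has $(n!)^{1/16+o(1)}$ subgroups of index at most $n$. For the Bianchi groups $\PSL(2,\mathcal{O}_d)$ with $d=2,7,11$ the corresponding exponents are $1/4$, $1/5$ and $1/4$.
\end{abstract}
\maketitle

\section{INTRODUCTION}

Let $G$ be a finitely generated group and let $s_n(G)$ be the number of its subgroups of index at most $n$ (see \cite{LS}). When the limit
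$$\alpha(G)=\lim_{n\rightarrow\infty}\frac{\log s_n(G)}{n\log n}$$
exists, we call it the \textit{factorial growth rate} of $G$. It is known for several classes of groups:
\begin{itemize}
\item[(1)] The free group $F_r$ has $\alpha=r-1$ (\cite{Ha});
\item[(2)] The modular group $\PSL(2,\Z)$ has $\alpha=1/6$ (\cite{Ne});
\item[(3)] More generally, $\alpha(G)=-\chi(G)$ for every lattice $G$ in $\PSL(2,\mathbb{R})$ (\cite{Mu}, \cite{MP}, \cite{LiS}). This underlies the count of arithmetic surfaces in \cite{BGLS};
\item[(4)] For a right-angled Artin group, $\alpha+1$ is the independence number of the defining graph (\cite{BPR}).
\end{itemize}
Much less is known one dimension above the Fuchsian groups. The following problem is the motivation of the work of Baik, Petri and Raimbault (\cite{BPR}).

\begin{question}\label{q1}
Given a lattice $G$ in $\PSL(2,\mathbb{C})$, does $\alpha(G)$ exist, and what is its value?
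\end{question}

We answer this for four of the most classical lattices. Let $\mathcal{O}_d$ be the ring of integers of $\mathbb{Q}(\sqrt{-d})$ and let $\Gamma_d=\PSL(2,\mathcal{O}_d)$ be the associated \textit{Bianchi group}. The group $\Gamma_1$ is the \textit{Picard group}. Put
$$\alpha_1=\tfrac1{16},\qquad \alpha_2=\tfrac14,\qquad \alpha_7=\tfrac15,\qquad \alpha_{11}=\tfrac14 .$$

\begin{mainthm}
For $d\in\{1,2,7,11\}$ we have
$$\lfloor\alpha_dn\rfloor!\ \leq\ s_n(\Gamma_d)\ \leq\ n^{\alpha_dn}e^{O(n\sqrt{\log n})}.$$
In particular $\alpha(\Gamma_d)$ exists and equals $\alpha_d$.
\end{mainthm}

These are all the values of $d$ for which $\mathcal{O}_d$ is Euclidean, except $d=3$. Grunewald and Schwermer (\cite{GS}) showed that every Bianchi group has a finite index subgroup which maps onto $F_2$. Hence $s_n(\Gamma_d)$ eventually lies between two positive powers of $n!$. To our knowledge the exponent had not been determined for any Bianchi group. The closest earlier result is the computation in \cite{BPR} for the reflection group of the right-angled ideal octahedron. Baker and Petri (\cite{BP}) report a single known case of Question \ref{q1}, also from \cite{BPR}.

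The lower bounds come from explicit free quotients, and the main point is that nothing does better. The idea of the upper bound for $\Gamma_1$ is as follows. A finite cover of $\mathbb{H}^3/\Gamma_1$ is made of checkerboard colored ideal octahedra and their quotients. To name one face pairing costs a factor of $n$, unless it can be recovered locally from the others. Once the white faces are paired, the black faces form surfaces, and each surface is glued in one step. For covers with large injectivity radius this gives the exponent $1/12$. However, the white pairings on the two sides of a black surface mirror each other, so many of them are redundant. We discard redundant pairings for as long as possible, and a discharging argument bounds what is left.

Recovering edges from short paths is the idea behind combinatorial cost (\cite{El}, \cite{AGN}), and it is close to the bound for sofic dimension by cost in \cite{DKP}. Small and large orbits of a subgroup are also treated separately in \cite{BPR}. Our choice of subgroups follows Fine's splittings of these groups over $\PSL(2,\Z)$ (\cite{Fi}).

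In section 2 we fix presentations and prove a counting lemma. In section 3 we deduce Theorem \ref{main} from two claims. The first is proved in section 4. The second is proved in section 5 for the Picard group and in section 6 for the other three groups. Section 7 lists some questions that remain open.

\section{SET UP}

The only facts about Bianchi groups that we need are the following presentations (\cite{Co}, \cite{Sw}, see \cite[Chapter 4]{Fi}):
\begin{align*}
\Gamma_1&=\langle x,y,b,w\mid x^3,\,y^3,\,b^2,\,w^2,\,(xy)^2,\,(xb)^2,\,(yw)^2,\,(bw)^2\rangle,\\
\Gamma_2&=\langle a,t,u\mid a^2,\,(at)^3,\,[t,u],\,(va)^2\rangle,\\
\Gamma_7&=\langle a,t,u\mid a^2,\,(at)^3,\,[t,u],\,(vat)^2\rangle,\\
\Gamma_{11}&=\langle a,t,u\mid a^2,\,(at)^3,\,[t,u],\,(vat)^3\rangle,
\end{align*}
where $v=u^{-1}au$. Groups act on the left. Graphs may have loops and multiple edges, and these give cycles of length 1 and 2.

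Let $S$ be a finite symmetric generating set of a group $G$, and let $G$ act on $X=\{1,\dots,n\}$. For $z\in X$ and $g\in S$ the Schreier graph has a \textit{$g$-edge at $z$}, joining $z$ to $gz$. It is identified with the $g^{-1}$-edge at $gz$.

A set $E$ of edges is an \textit{$\ell$-frame} if the remaining edges can be listed so that the endpoints of each one are joined by a path of length at most $\ell$, made of edges of $E$ and edges listed earlier. While constructing such a list, we call an edge \textit{known} if it is in $E$ or has been listed.

\begin{lemma}\label{count}
For $\ell\geq1$, at most $n^{\kappa}e^{O(\ell n)}$ actions of $G$ on $X$ have an $\ell$-frame with at most $\kappa$ edges. The implied constant depends only on $|S|$.
\end{lemma}

\begin{proof}
Represent each edge by one pair $(z,g)$. If the edge is in $E$, mark the pair and record the point $gz$. Otherwise record the word in $S$ spelled by its path from $z$ to $gz$. Each of the $|S|n$ pairs is marked, carries a word, or is blank. So there are at most $n^{\kappa}(2+(|S|+1)^{\ell})^{|S|n}$ records. Two actions with the same record coincide, by induction along the list of the first action.
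\end{proof}

\section{MAIN THEOREM}

\begin{theorem}\label{main}
For $d\in\{1,2,7,11\}$ we have
$$\lfloor\alpha_dn\rfloor!\ \leq\ s_n(\Gamma_d)\ \leq\ n^{\alpha_dn}e^{O(n\sqrt{\log n})}.$$
In particular $\alpha(\Gamma_d)$ exists and equals $\alpha_d$.
\end{theorem}

\begin{proof}
We use two claims, whose proofs occupy sections 4--6.

\begin{claim}\label{lower}
$\Gamma_d$ has a subgroup of index $1/\alpha_d$ which maps onto $F_2$.
\end{claim}

\begin{claim}\label{upper}
There are a finite symmetric generating set of $\Gamma_d$ and a constant $A$ such that, for each integer $L\geq4$, every action of $\Gamma_d$ on $n$ points has an $AL$-frame with at most $(1+\alpha_d)n+2n/L$ edges.
\end{claim}

Let one generator of $F_r$ act on $\{1,\dots,k\}$ as the cycle $(1\,2\cdots k)$, and let the others act arbitrarily. The stabilizers of $1$ are $(k!)^{r-1}$ distinct subgroups of index $k$. Taking $r=2$ and $k=\lfloor\alpha_dn\rfloor$, we get the lower bound from Claim \ref{lower}.

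Now take $L=4+\lceil\sqrt{\log n}\,\rceil$. By Claim \ref{upper} and Lemma \ref{count}, the number of actions of $\Gamma_d$ on $n$ points is at most
$$n^{(1+\alpha_d)n+2n/L}e^{O(Ln)}=n^{(1+\alpha_d)n}e^{O(n\sqrt{\log n})}.$$
Each subgroup of index $n$ is the stabilizer of $1$ in $(n-1)!$ of these actions. Dividing by $(n-1)!$ and summing over the indices up to $n$ gives the upper bound.
\end{proof}

\begin{corollary}
Let $d\in\{1,2,7,11\}$. If a subgroup of index $j$ in $\Gamma_d$ maps onto $F_r$, then $r\leq1+\alpha_dj$. The least index of a subgroup with a non-abelian free quotient is $16$, $4$, $5$, $4$ for $d=1,2,7,11$ respectively.
\end{corollary}

\begin{proof}
We have $s_{jk}(\Gamma_d)\geq(k!)^{r-1}$ for all $k$. Now apply Theorem \ref{main} and Claim \ref{lower}.
\end{proof}

\section{FREE QUOTIENTS}

We prove Claim \ref{lower} by letting $\Gamma_d$ act on $I\times\Lambda$, where $I=\{1,\dots,|I|\}$ and $\Lambda$ is a group. A permutation of $I$ is understood to act on the first coordinate only.

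For $d=1$ let $|I|=4$ and
$$\Lambda=\langle\varphi\rangle*\langle\psi,\theta\rangle=\Z/2*(\Z/2)^2.$$
Put $x=(234)$ and $y=(123)$, so that $xy=(13)(24)$. Define $b$ and $w$ by
$$\begin{array}{c|cccc}
z&(1,p)&(2,p)&(3,p)&(4,p)\\ \hline
bz&(1,\varphi p)&(3,\psi p)&(2,\psi p)&(4,\psi p)\\
wz&(1,p)&(3,p)&(2,p)&(4,\theta p)
\end{array}$$
These are commuting involutions, $b$ inverts $x$, and $w$ inverts $y$. So all the relations hold.

For $d=2,7,11$ let $\Lambda$ be free on $\varphi,\psi$ and use the following data:
$$\begin{array}{c|ccccc}
d&|I|&a&t&\rho&i_0\\ \hline
2&4&(12)&(23)&(14)(23)&1\\
7&5&(14)(23)&(123)&(132)(45)&4\\
11&4&(13)(24)&(123)&(132)&4
\end{array}$$
Set $u(i_0,p)=(\rho i_0,\varphi p)$, and $u(i,p)=(\rho i,\psi p)$ for $i\neq i_0$. In each case $at$ has order 3. Also $u$ commutes with $t$, since $t$ commutes with $\rho$ and fixes $i_0$.

It remains to check the last relation. For $d=2$ we get $v=(34)$, so $(va)^2=1$. For $d=7$ we get $v=(13)(25)$ and $vat=(25)(34)$. For $d=11$ put $\eta=\varphi^{-1}\psi$. Then $v$ exchanges $(1,p)$ with $(2,p)$, and $(3,p)$ with $(4,\eta p)$. Thus $vat$ fixes $(2,p)$ and has the 3-cycles
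$$(1,p)\mapsto(3,\eta^{-1}p)\mapsto(4,p)\mapsto(1,p).$$

In all four cases $\Gamma_d$ permutes the sets $\{i\}\times\Lambda$, and the elements that act on the first coordinate only are transitive on $I$. So the stabilizer of $\{1\}\times\Lambda$ has index $|I|$. It acts on this set by left translations, among which are all the generators of $\Lambda$. Hence it maps onto $\Lambda$.

This proves Claim \ref{lower} for $d\neq1$. For $d=1$, the map $\Lambda\rightarrow\langle\psi,\theta\rangle$ which fixes $\psi,\theta$ and sends $\varphi$ to $\psi$ has a free kernel of index 4. Its rank is 2 because $\chi(\Lambda)=-1/4$. Its preimage has index 16 in $\Gamma_1$.\qed

\section{FRAMES FOR THE PICARD GROUP}

In this section we prove Claim \ref{upper} for $d=1$, with $S=\{x^{\pm1},y^{\pm1},b,w\}$. Fix $L$ and an action on a set $X$ of $n$ points. We use the following terms.
\begin{itemize}
\item A \textit{cell} is an orbit of $\langle x,y\rangle$, and a \textit{$j$-cell} is a cell with $j$ points.
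\item A \textit{side} is an orbit of $y$.
\item A \textit{corner} is an orbit of $x$ of size 3. A \textit{pole} is a fixed point of $x$.
\item A \textit{sheet} is an orbit of $\langle x,w\rangle$. It is \textit{small} if it has fewer than $L$ points, and \textit{large} otherwise.
\end{itemize}
Cells, sides, $x$-orbits and sheets are the octahedra, white faces, black faces and black surfaces of the introduction, but we will not need this picture. The relations show that $w$ permutes the sides, and that $b$ permutes the corners and the sheets. Let $c$ be the number of cells and $\sigma$ the number of small sheets.

Each cell is a transitive set for $\langle x,y\mid x^3,y^3,(xy)^2\rangle=A_4$. There are five of these:
$$\begin{array}{l|ccccc}
\text{points}&12&6&4&3&1\\ \hline
\text{sides}&4&2&2&1&1\\
\text{corners}&4&2&1&1&0\\
\text{poles}&0&0&1&0&1
\end{array}$$
In a 12-cell, the sides and corners meet like the faces and vertices of a tetrahedron, each incidence being one point. In a 6-cell or a 4-cell every corner meets both sides. Sides come in six types, and for later use we give each type a weight $\beta$.
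\begin{center}
\begin{tabular}{c|c|l|c}
type&cell&points of the side&$\beta$\\ \hline
I&12&one in each of three corners&0\\
II&6&two in one corner, one in the other&12\\
III&4&two in the corner, and the pole&15\\
IV&4&one in the corner&0\\
V&3&three in the corner&36\\
VI&1&the pole&27
\end{tabular}
\end{center}

A \textit{link} is a pair $\{O,wO\}$ of distinct sides. We regard a set $W$ of links as a graph whose vertices are all the cells. Its oriented edges correspond to the sides of its links.

We choose once and for all some \textit{live} points. If both sides of a link have type I, all six of its points are live. In any other link we choose one pair $\{z,wz\}$ of points lying in corners, if there is such a pair, and only these two are live. Points outside links are not live. By construction,
\begin{equation}\label{immersion}
\text{a side and a corner share at most one live point.}
\end{equation}

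Given $W$, let $H(W)$ be the following graph. Its vertices are the corners. A pair $\{z,wz\}$ of live points is an edge, joining the corners of $z$ and $wz$, if the sides of $z$ and $bz$ are distinct and both belong to links of $W$. This condition is symmetric in $z$ and $wz$, because $bw=wb$.

A corner $Q$ is \textit{anchored} if $bQ$ lies in the same cell as $Q$. It is \textit{secure for $W$} if its component in $H(W)$ contains an anchored corner or has at least $L$ vertices. A link $f\in W$ is \textit{removable} if
\begin{itemize}
\item[(a)] it lies on a cycle of $W$ of length at most $2L+2$, or
\item[(b)] it contains an edge $\{z,wz\}$ of $H(W)$ both of whose endpoints are secure for $W\setminus\{f\}$.
\end{itemize}
Start with the set $W_0$ of all links, and delete removable links one at a time. We obtain $W_0\supset W_1\supset\dots\supset W_r$, where $W_r$ has no removable link. From now on $W=W_r$ and $H=H(W)$.

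\begin{lemma}\label{frame}
There is an $O(L)$-frame with at most $n-c+|W|+\sigma/2+2n/L$ edges.
\end{lemma}

\begin{proof}
Put into $E$ a spanning tree of $x$- and $y$-edges in each cell, and one $w$-edge in each link of $W$. This makes $n-c+|W|$ edges. We may then list every edge with both endpoints in one cell. From here on we list all edges given by the following rules as soon as they apply. Each rule uses paths of length 3.
\begin{itemize}
\item One $w$-edge in a link gives all the $w$-edges in that link.
\item One $b$-edge at a corner gives all the $b$-edges at that corner.
\item Three edges of a square $z,wz,bwz,bz$ give the fourth.
\end{itemize}

We recover the deleted links in reverse order. Suppose that the $w$-edges in the links of $W_{j+1}$ are known, and let $f$ be the link deleted from $W_j$. In case (a), the rest of the cycle gives a known path of length $O(L)$ between the two sides of $f$. So we may list the $w$-edges of $f$.

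In case (b), note that by the rules above one known $b$-edge at a component of $H(W_{j+1})$ gives all the $b$-edges at that component. Consider in turn the components of the corners of $z$ and $wz$. If no $b$-edge at such a component is known, add one to $E$. The component then has no anchored corner, so it has at least $L$ vertices. It is also disjoint from all components for which an edge was added earlier. Hence at most $n/L$ edges are added in the whole process.

The $b$-edges at $z$ and $wz$ are now known. If $bz$ lies in a link of $W_{j+1}$, the square gives the $w$-edge at $z$. Otherwise $bz$ lies in $f$, and hence in the side of $wz$. Then $z$ is joined to $wz$ by a known path of length at most 2.

Eventually all $w$-edges are known. After that, one $b$-edge at a sheet gives all the $b$-edges at that sheet. Add to $E$ one $b$-edge at each large sheet, and one for each pair $\{C,bC\}$ of distinct small sheets, unless one is already known. This adds at most $n/L+\sigma/2$ edges. If $C$ is small and $bC=C$, the endpoints of a $b$-edge at $C$ are joined by a known path of length less than $L$.
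\end{proof}

Claim \ref{upper} for $d=1$ therefore follows from the inequality
\begin{equation}\label{goal}
|W|-c+\sigma/2\leq n/16 .
\end{equation}
The next lemma is what we gain from rule (b).

\begin{lemma}\label{thin}
In each component of $H$, the number of edges is at most the number of unanchored vertices.
\end{lemma}

\begin{proof}
Repeatedly remove an unanchored vertex of degree 1 together with its edge. This does not change the difference between the two numbers. Let $H_0$ be what remains of the component. We may assume that $H_0$ has an edge, so that its unanchored vertices have degree at least 2. We will show that $H_0$ is a cycle of unanchored vertices.

An oriented edge of $H$ corresponds to its initial point $z$. Define graph maps $\pi,\pi':H\rightarrow W$ as follows. The map $\pi$ sends a corner $Q$ to its cell, and $z$ to its side. The map $\pi'$ sends $Q$ to the cell of $bQ$, and $z$ to the side of $bz$. Then $\pi(z)\neq\pi'(z)$ for every oriented edge, and $\pi(Q)=\pi'(Q)$ exactly when $Q$ is anchored. By \eqref{immersion}, $\pi$ takes reduced paths to reduced paths. Since (a) never applies, reduced paths in $W$ of length at most $2L+2$ are embedded.

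\smallskip
\textit{Step 1: for each vertex $Q$ of $H_0$, the distance from $\pi(Q)$ to $\pi'(Q)$ is at most $L$.}

Take an edge $\epsilon$ of $H_0$ at $Q$ and let $f$ be the link $\pi(\epsilon)$. Since (b) does not apply, some endpoint $Q_0$ of $\epsilon$ is not secure for $W\setminus\{f\}$. Traverse $\epsilon$ towards $Q_0$ and continue along a reduced path in $H_0$. While the further edges belong to $H(W\setminus\{f\})$, we stay in a set of fewer than $L$ vertices, all unanchored. So the path can be continued, and it repeats no vertex. After at most $L-2$ such edges we must therefore meet an edge $\epsilon'$ which is not in $H(W\setminus\{f\})$.

One of the links $\pi(\epsilon')$ and $\pi'(\epsilon')$ is $f$. It is not the first, since the $\pi$-image of our path is embedded. Thus $\pi'(Q)$ is within distance $L-1$ of an endpoint of $f$, while $\pi(Q)$ is an endpoint of $f$. This proves Step 1.

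\smallskip
Let $\tau_Q$ be a shortest path from $\pi(Q)$ to $\pi'(Q)$. For an edge from $Q$ to $Q'$, its two images together with $\tau_Q$ and $\tau_{Q'}$ form a loop of length at most $2L+2$. Such a loop is null-homotopic. Hence for every path $\gamma$ in $H_0$ from $Q$ to $Q'$,
\begin{equation}\label{homotopy}
\pi'(\gamma)\simeq\tau_Q^{-1}\,\pi(\gamma)\,\tau_{Q'}\quad\text{relative to endpoints.}
\end{equation}

\textit{Step 2: $H_0$ has no anchored vertex.}

Suppose that $z$ is an oriented edge leaving an anchored vertex. Follow a reduced path starting with $z$ until it reaches an anchored vertex or repeats an unanchored one. In the second case, return to the start along the initial segment. This gives a reduced path $\gamma$ between anchored vertices. By \eqref{homotopy}, $\pi'(\gamma)$ is homotopic to the reduced path $\pi(\gamma)$, and it has the same length. So the two are equal, contradicting $\pi(z)\neq\pi'(z)$.

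\smallskip
\textit{Step 3: $H_0$ has no vertex of degree at least 3.}

Let $Q$ be such a vertex. By Step 2, $\tau_Q$ is non-trivial. At most one oriented edge at $Q$ is sent by $\pi$ to the first edge of $\tau_Q$. Delete this edge, if it exists. The component of $Q$ still has an edge, and it has at most one vertex of degree 1. So it is not a tree, and it contains a non-trivial reduced loop $\gamma$ based at $Q$. The path $\tau_Q^{-1}\pi(\gamma)\tau_Q$ is reduced and is longer than $\pi'(\gamma)$. This contradicts \eqref{homotopy}.
\end{proof}

We now prove \eqref{goal} by discharging. Call a side \textit{closed} if it belongs to a link of $W$, and \textit{open} otherwise. The \textit{capital} of a side is $\beta$ if it is closed, and $\beta+24$ if it is open. From the two tables, each cell $K$ satisfies
$$24\,\#\{\text{sides of }K\}-48-3|K|=3\,\#\{\text{corners of }K\}-\sum_{O\subset K}\beta(O).$$
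Sum over the cells, and recall that there are $2|W|$ closed sides. If $q$ is the total number of corners, we find that \eqref{goal} is equivalent to
\begin{equation}\label{goal2}
3q+24\sigma\leq\text{total capital}.
\end{equation}

Let $z$ be a point of a corner. It is \textit{dead} unless it is live and its side is closed. It is an \textit{end} if its side is open or $wz$ is a pole. Every end is dead. We make the following payments, each credited to the sheet that contains its recipient.
\begin{itemize}
\item[(P1)] Each dead point receives 3.
\item[(P2)] Each end $z$ in a 12-cell receives a further amount. This is 6 if $wz$ is a pole or lies in the corner of $z$. It is 3 if $wz$ lies in another corner of the same cell. Otherwise it is 5.
\item[(P3)] Outside the 12-cells, each intersection of a corner with a side receives a further 9 if it contains an end. In addition, each 3-cell receives 9.
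\item[(P4)] Each sheet without corners receives 24.
\end{itemize}
A sheet as in (P4) has the form $\{z,wz\}$, where $z$ and $wz$ are poles.

\begin{lemma}\label{budget}
The payments do not exceed the total capital.
\end{lemma}

\begin{proof}
We check this on each set $O\cup wO$, where $O$ is a side.

\smallskip
\textit{Case 1: $O$ is open.} Suppose first that $O$ has type I. If $wO$ is in the same cell, each point of $O$ receives 6 or 9. They cannot all receive 9. Indeed, $wO$ would then meet the same corners as $O$, so $w$ would fix $O$ pointwise, whereas $w$ inverts $y$. If $wO$ is in another cell, each point receives 8, except that a point sent to a pole receives 9. So $O$ costs at most 24, or 25 if $wO$ has type III.

For types II, III, IV, V, VI, the payments (P1)--(P3) are $27,15,12,27,0$ and the capitals are $36,39,24,60,51$. In particular a side containing a pole $z$ has at least 24 to spare. This covers (P4) if $wz$ is a pole, and it covers the extra unit above if $wz$ lies in a side of type I.

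\smallskip
\textit{Case 2: $O$ is closed.} If one of the two sides has type V, the payments are 21, 21, 27 or 30 according as the other has type I, II, III or V. The capital is then at least 36. The remaining possibilities are these:
\begin{center}
\begin{tabular}{c|c|c}
types&payments&capital\\ \hline
I--I, IV--IV&0&0\\
I--II&12&12\\
I--III&$9+6$&15\\
II--II&12&24\\
II--III&$9+9$&27\\
III--III&$6+24$ or $6+18$&30\\
IV--VI&$3+9$&27\\
VI--VI&24&54
\end{tabular}
\end{center}
For III--III the first value occurs when $w$ exchanges the two poles.
\end{proof}

\begin{lemma}\label{small}
A small sheet $C$ with $k$ corners receives at least $3k+24$.
\end{lemma}

\begin{proof}
By (P4) we may assume $k\geq1$. The points of these corners that are not dead pair up into the edges $\{z,wz\}$ of a graph on $k<L$ vertices. By \eqref{immersion} this graph immerses in $W$, so it is a forest. Hence $C$ has at least $3k-2(k-1)=k+2$ dead points, and (P1) gives at least $3k+6$. We need 18 more from (P2) and (P3).

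Let $F$ be the following subgraph of $W$. Its vertices are the cells containing a corner of $C$. Its edges are the links which contain a point of a corner of $C$ that is not an end. It has fewer than $L$ vertices, so it is a forest. It suffices to show that $C$ collects 9 in each vertex $K$ of degree at most 1, and 18 if $K$ is the only vertex. Note that a point of a corner of $C$ is an end unless its side belongs to an edge of $F$.

If $K$ is a 6-cell or a 4-cell, a corner of $C$ in $K$ meets both sides, so (P3) gives the required amount. If $K$ is a 3-cell, (P3) gives 9, and 18 when $K$ is isolated.

If $K$ is a 12-cell, each corner of $C$ in $K$ has at least two ends, and three if $K$ is isolated. With two or more such corners, (P2) gives at least 12, and at least 18 if $K$ is isolated. With exactly one, each end receives at least 5, which gives 10. If moreover $K$ is the only vertex of $F$, then $C$ has a single corner, and each of its three points receives 6.
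\end{proof}

\begin{lemma}\label{large}
If the large sheets have $T$ corners in all, they receive at least $3T$ in all.
\end{lemma}

\begin{proof}
Suppose that $T_0$ of these corners are anchored. Each of their $3T$ points $z$ is of one of four kinds:
\begin{itemize}
\item[(1)] $z$ is dead;
\item[(2)] $z$ is not dead, and $bz$ lies in an open side;
\item[(3)] $z$ is not dead, and $bz$ lies in the side of $z$;
\item[(4)] $z$ belongs to an edge of $H$.
\end{itemize}
Each component of $H$ lies in one sheet. So by Lemma \ref{thin} there are at most $2(T-T_0)$ points of kind (4).

Points of kind (3) lie in anchored corners, and a corner $Q$ contains at most two of them. Outside the 12-cells this follows from \eqref{immersion}. In a 12-cell, three such points would force $bQ$ to meet the same sides as $Q$. Then $b$ would fix $Q$ pointwise, whereas $b$ inverts $x$.

Hence at least $T$ points are of kind (1) or (2). Each point of kind (1) receives 3 from (P1). If $z$ is of kind (2), then $bz$ is an end in a large sheet. It receives at least 3 from (P2) or (P3), where we share each payment in (P3) equally among the points of its recipient. Since $b$ is injective, the total is at least $3T$.
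\end{proof}

Lemmas \ref{budget}, \ref{small} and \ref{large} give \eqref{goal2}. This proves Claim \ref{upper} for $d=1$.

\section{FRAMES FOR THE OTHER THREE GROUPS}

For $d=2,7,11$ only short cycles need to be removed. Define an element $m$ and two subgroups containing it by
$$\begin{array}{llll}
d=2:&m=av,&G_1=\langle a,v\rangle,&G_2=\langle at,vt\rangle;\\
d=7,11:&m=atv,&G_1=\langle m,v\rangle,&G_2=\langle m,a\rangle.
\end{array}$$
Note that $vt=u^{-1}(at)u$ has order 3. For $d=2$ we have $m=(at)(vt)^{-1}$ and $m^2=1$, so $G_1$ and $G_2$ are quotients of $(\Z/2)^2$ and $A_4$. For $d=7,11$ the elements $mv=at$ and $am=tv$ have order 3, and $m$ is conjugate to $vat$. So both groups are quotients of $S_3$ if $d=7$, and of $A_4$ if $d=11$. We take $S=G_1\cup G_2\cup\{u^{\pm1}\}$.

Fix $L$ and an action on $n$ points. In this section a \textit{cell} is an orbit of $G_1$ or of $G_2$. A \textit{sheet} is an orbit of $M_1=\langle a,t\rangle$ or of $M_2=\langle v,t\rangle$. In both cases the two families are kept separate, so each point lies in two cells and in two sheets. As before, $c$ is the number of cells and $\sigma$ is the number of \textit{small} sheets, those with fewer than $L$ points.

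A \textit{bar} is an orbit of $m$. Let $\mathcal{G}$ be the bipartite graph whose vertices are the cells and whose edges are the bars. Delete, one at a time, bars lying on a cycle of length at most $L$ in the current graph, until there are none. Always choose a one-point bar when possible. Then every cell keeps at least one bar. Moreover,
\begin{itemize}
\item[$(*)$] every cycle of $\mathcal{G}$ of length at most $L$ contains a deleted bar, and if it contains a one-point bar then it contains a deleted one-point bar.
\end{itemize}
Let $N$ be the number of surviving bars and $D$ the number of deleted bars.

\begin{lemma}\label{frame2}
There is an $O(L)$-frame with at most $n+N-c+\sigma/2+n/L$ edges.
\end{lemma}

\begin{proof}
Put into $E$ a spanning tree of each bar, which takes $n-N-D$ edges. In each cell with $j$ surviving bars, connect these bars by $j-1$ edges, which takes $2N-c$ in all. Join each deleted bar to a surviving bar of its $G_1$-cell, which takes $D$ more.

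Restore the deleted bars in reverse order. Inductively, in each $G_i$-cell all $G_i$-edges between the bars present are known. A restored bar is already joined to the others in its $G_1$-cell. Its short cycle then joins it to another bar of its $G_2$-cell by a known path of length $O(L)$. So the induction continues, and all $G_1$- and $G_2$-edges become known.

Since $uv=au$ and $ut=tu$, one $u$-edge at an $M_2$-orbit gives all the $u$-edges at that orbit. Also $u$ takes $M_2$-orbits to $M_1$-orbits, so there are at most $\sigma/2+n/L$ orbits of $M_2$.
\end{proof}

It remains to prove
\begin{equation}\label{goal3}
N-c+\sigma/2\leq\alpha_dn .
\end{equation}
We write $\deg K$ for the number of bars in a cell $K$, deleted or not.

\begin{lemma}
Inequality \eqref{goal3} holds for $d=2$.
\end{lemma}

\begin{proof}
A $G_1$-cell has at most two bars. Call a bar \textit{closed} if it is one of two surviving bars in a $G_1$-cell, and \textit{open} otherwise. Then
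$$n-4(N-c)=\sum_{G_2\text{-cells }K}(|K|+4-2\deg K)+2\,\#\{\text{open bars}\}.$$
For $|K|=12,6,4,3,1$ we have $\deg K=6,4,2,3,1$, so the summands are $4,2,4,1,3$.

Put $r_1=at$ and $r_2=vt$. Pay each $M_i$-orbit $1/2$ for each 3-cycle of $r_i$ in it, and $3/2$ for each fixed point of $r_i$ in it. This uses up the sum over cells exactly. Also pay each sheet $1/2$ for each of its points in an open bar, which costs at most 2 per open bar. We must show that each small sheet $C$ receives at least 2.

If $z$ lies in a closed bar, then by $(*)$ the points $az$ and $vz$ lie in a $G_2$-cell different from that of $z$. So if $C$ is a single $r_i$-orbit, all its points lie in open bars, and it receives 2. If $C$ has several $r_i$-orbits and one is a fixed point, it also receives at least 2.

Otherwise $C$ consists of at least two 3-cycles, and we need two points in open bars. Form a graph whose vertices are the $G_2$-cells meeting $C$, and whose edges are the $G_1$-cells with closed bars that meet $C$. By $(*)$ it is a forest. An isolated vertex provides three points in open bars. A leaf provides one, since a 3-cycle does not fit in a bar. There is either an isolated vertex or a pair of leaves.
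\end{proof}

For $d=7,11$ we have $M_1=\langle mv,a\rangle$ and $M_2=\langle v,am\rangle$. The \textit{pieces} of an $M_1$-orbit are its orbits under $mv$ and under $a$. The pieces of an $M_2$-orbit are its orbits under $v$ and under $am$. Pieces coming from different elements are regarded as distinct. Orbits of $mv$ and $v$ belong to $G_1$-cells, and orbits of $am$ and $a$ belong to $G_2$-cells. According to its size, a piece is a \textit{singleton}, a \textit{pair} or a \textit{triple}.

A sheet $C$ defines a connected bipartite graph $\widehat C$, whose vertices are its pieces and whose edges are its points. It maps to $\mathcal{G}$, and we denote the image by $\overline C$. If $C$ is small, then $(*)$ applies to every cycle of $\overline C$. A point is \textit{deleted} if its bar is.

\begin{lemma}
Inequality \eqref{goal3} holds for $d=7$.
\end{lemma}

\begin{proof}
We have
$$6n-30(N-c)=\sum_K(3|K|+30-15\deg K)+30D.$$
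For $|K|=6,3,2,1$ the summands are $3,9,21,18$. Call a piece \textit{terminal} if it lies in one bar. Each cell pays its pieces as follows.
\begin{itemize}
\item A 6-cell has three bars. Each of its two triples meets all three and receives 0. Each of its three pairs meets two and receives 1.
\item A 3-cell has two bars, one of which is a single point. Its singleton receives 8. Its pair and its triple meet both bars and receive $1/2$ each.
\item A 2-cell has three pieces, all terminal, which receive 7 each.
\item A 1-cell has two pieces, which receive 9 each.
\end{itemize}
Each point of a deleted bar $O$ pays $15/|O|$ to each of its two sheets. We must show that each small sheet $C$ receives at least 15.

Let $C$ have $\nu$ terminal pieces and $\delta$ deleted points. We may assume that $C$ contains no deleted one-point bar, that $\delta\leq1$, and that $\nu+\delta\leq2$. Note that every leaf of $\overline C$ contains a terminal piece of $C$.

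If $\delta=0$, then $\overline C$ is a tree. So $\nu=2$ and $\overline C$ is a path. We may assume that both terminal pieces lie in 2-cells, and we need 1 more. These cells are not adjacent, since that would give $\nu=3$. If the path contains a 3-cell, then its one-point bar leads to a second 3-cell, and each of the two pays $C$ at least $1/2$. Otherwise the path contains a 6-cell, where a piece of $C$ must be a pair and receives 1.

If $\delta=1$ and $\nu=0$, then $\overline C$ is a cycle. By $(*)$ it has no one-point bar, so all its vertices are 6-cells. But then $C$ has a triple meeting three bars of one cell, which is impossible.

If $\delta=\nu=1$, we need $1/2$ more. Any second piece of $C$ provides it, unless that piece is a triple in a 6-cell. Such a triple has a point outside the terminal piece. The other piece through that point is not a triple, so it receives at least $1/2$.
\end{proof}

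\begin{lemma}
Inequality \eqref{goal3} holds for $d=11$.
\end{lemma}

\begin{proof}
We have
$$2n-8(N-c)=\sum_K(|K|+8-4\deg K)+8D.$$
For $|K|=12,6,4,3,1$ the summands are $4,6,4,7,5$. The pieces are as follows.
\begin{itemize}
\item A 12-cell has four bars. It has four triples, each meeting three bars, and six pairs, one joining each two bars.
\item A 6-cell has two bars. It has two triples and two pairs, each meeting both bars, and one singleton in each bar.
\item A 4-cell has bars of sizes 3 and 1. Its triple and one of its pairs contain the one-point bar. It also has a singleton, and an \textit{inner} pair lying in the larger bar.
\item A 3-cell has one bar, one triple and three singletons.
\item A 1-cell has two singletons.
\end{itemize}
Pay 1 to each triple not in a 4-cell, and 2 to each singleton and each inner pair. There is one exception. Call a 6-cell \textit{special} if both of its bars lead to 6-cells. In a special cell the singletons receive $5/3$ and the pairs receive $1/3$. Each point of a deleted bar $O$ pays $4/|O|$ to each of its two sheets. The right side of the identity covers these payments, and we must show that each small sheet $C$ receives at least 4.

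We may assume that $C$ contains no deleted one-point bar. By $(*)$, each fixed point of $m$ in $C$ is then a separating edge of $\overline C$, and so of $\widehat C$. We use two observations.
\begin{itemize}
\item[(i)] A singleton which receives $5/3$ is adjacent in $\widehat C$ to a triple which receives 1, through a point not fixed by $m$.
\item[(ii)] A cycle of length 2 in $\widehat C$ consists of a pair and a triple. Its pieces and points provide at least 2, and at least $7/3$ if the triple is not in a 4-cell.
\end{itemize}
The first is immediate, and so is the second when the pair is inner. If the pair is not inner, its two bars form a cycle of $\mathcal{G}$. By $(*)$ one of them is deleted and neither is a single point. So the triple is not in a 4-cell, and we collect $1+4/3$.

\smallskip
\textit{Case 1: $C$ contains a fixed point of $m$.} Remove all such edges from $\widehat C$. At least two of the resulting components are incident to exactly one removed edge. We show that each such component $P$ provides 2.

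If $P$ contains a singleton, this follows from (i). Otherwise, summing degrees shows that $P$ has an odd number of triples. At most one of them lies in a 4-cell, so three triples suffice. If there is only one, then $P$ has as many edges as vertices. It therefore contains a cycle, which has length 2 because $\widehat C$ is bipartite. Now use (ii).

\smallskip
\textit{Case 2: $C$ contains no fixed point of $m$.} Every triple of $C$ now receives 1. Let $C$ have $k$ triples and $j$ singletons, so that $k+j$ is even and positive. Using (i), we are done if $j\geq2$, if $k\geq4$, or if $(k,j)=(3,1)$. If $(k,j)=(1,1)$, then $\widehat C$ has a cycle of length 2, and $C$ receives at least $5/3+7/3=4$.

Finally let $(k,j)=(2,0)$, so that $\widehat C$ has five vertices and six edges. We are done if $C$ has an inner pair or two deleted points. Otherwise $\widehat C$ has a cycle without deleted points. By $(*)$ its image lies in a forest, so it backtracks at least twice. It cannot backtrack at a pair. Hence the cycle passes through both triples and through two pairs, and these pairs join the same two bars.

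The two pairs therefore belong to a 6-cell $K$. The remaining point in each bar of $K$ is a singleton, so it is not in $C$. Thus each triple of $C$ has exactly two points in a bar of $K$, and so belongs to a 6-cell. This means that $K$ is special. Also $\overline C$ has no leaf, so $C$ has a deleted point. In total $C$ receives at least $2+2/3+4/3=4$.
\end{proof}

Together with Lemma \ref{frame2}, these three lemmas complete the proof of Claim \ref{upper}, and with it the proof of Theorem \ref{main}.

\section{FINAL REMARKS}

Our arguments use a splitting over the modular group with virtually free vertex groups. The remaining Euclidean Bianchi group, $\Gamma_3$, has no non-trivial splitting (see \cite{Fi}), and we do not determine its growth rate. It contains the figure-eight knot group with index 12.

\begin{question}
Does $\alpha(\Gamma_3)$ exist? Is $\alpha(\Gamma_d)$ defined and rational for every $d$?
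\end{question}

In the four cases treated here, the whole exponent is accounted for by one free quotient of one finite index subgroup. This fails for closed surface groups, where free quotients give only half of the exponent.

\begin{question}
For every Bianchi group, is the growth rate the supremum of $(r-1)/j$ over the subgroups of index $j$ which map onto $F_r$?
\end{question}

Theorem \ref{main} gives only the leading term of $\log s_n(\Gamma_d)$. For the modular group a full asymptotic formula is known (\cite{Ne}). A first step towards one for the Picard group would be to improve the error term, which comes from balancing $n^{2n/L}$ against $e^{O(Ln)}$.

\begin{question}
Is $s_n(\Gamma_1)=n^{n/16}e^{O(n)}$?
\end{question}

\end{document}
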